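\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\op}{\mathrm{op}}
\newcommand{\md}{\text{\rm mod-}}
\newcommand{\Md}{\text{\rm Mod-}}
\newcommand{\fm}{\mathfrak{m}}

\title[Algebras with no admissible embedding]{Finite dimensional algebras with no admissible embedding
into the derived category of a scheme}
\author{Claude}
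\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finite dimensional algebras whose derived categories are not admissible subcategories
of the derived category of any separated scheme of finite type, however singular.
There is an example of dimension $6$ over every field, and there are self-injective and symmetric examples.
\end{abstract}

\maketitle

14F08, 14A22, 16E35, 13D07

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $k$, with separable semi-simple quotient.
Orlov proved that the category of perfect complexes $\Perf(A)$ embeds into $\Perf(X)$
for a smooth projective scheme $X$ (\cite{Orlov1}).
For a split basic algebra one can even arrange that $A$ goes to a vector bundle (\cite{Orlov2}),
and the embedding theorem extends to proper connective DG algebras (\cite{RS}).
When $A$ has finite global dimension, the image is admissible, so that
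$\Perf(A)$ is a component of a semi-orthogonal decomposition (SOD).
When the global dimension is infinite, the image cannot be admissible on a smooth scheme.

Singular schemes do provide admissible embeddings for many algebras of infinite global dimension.
A commutative algebra is realized by its spectrum.
Non-commutative ones come from surfaces with cyclic quotient singularities (\cite{KKS}),
from nodal varieties (\cite{Kawamata}, \cite{KS}), and from cones over Fano varieties
of any dimension (\cite{KP}).
This leads to the realization problem:
\emph{is the derived category of every finite dimensional algebra an admissible subcategory
of the derived category of some, possibly singular, scheme?}
The known obstructions to such decompositions, from negative K-theory (\cite{KPS}) and from
cluster tilting theory (\cite{KKP}), start from a Gorenstein variety with given singularities.
They do not exclude an algebra when the scheme is free to vary.

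In this paper we show that the answer is negative.
We call $A$ {\em geometric} if, for some separated scheme $X$ of finite type over $k$,
either $\Perf(A)$ is equivalent to a left or right admissible subcategory of $\Perf(X)$, or
$D^b(\md A)$ is equivalent to a left or right admissible subcategory of $D^b(\coh(X))$.
Thus $X$ need not be proper, reduced or Cohen-Macaulay, and one adjoint functor is enough.
The obstruction comes from the tensor product of sheaves.
An admissible subcategory need not be closed under it, but the tensor product still turns
right $A$-modules into left $A$-modules, and the two kinds of modules may be too different for this.

\vskip 1pc

We fix the terminology in \S2.
In \S3 we show that a complex over a local ring is perfect if all its tensor powers are bounded,
and in \S4 we localize an admissible embedding at a closed point.
These are combined in \S5:

\begin{Thm}[= Theorem~\ref{main}]
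Let $X$ be a separated scheme of finite type over $k$.
Assume that $\Perf(A)$ is a left admissible subcategory of $\Perf(X)$, or that
$D^b(\md A)$ is a right admissible subcategory of $D^b(\coh(X))$.
Then for every right $A$-module $M$ of infinite projective dimension,
there is a complex $T$ of left $A \otimes_k A$-modules which is perfect over each of the two factors and
such that the complex of left $A$-modules $M \otimes^L_A T$ is not perfect.
\end{Thm}

In particular there is a left module of infinite projective dimension whose Betti numbers grow no faster than
those of $M$ (Corollary~\ref{growth}).
In \S6 we find algebras which violate the conclusion:

\begin{Thm}[= Theorems~\ref{monomial}, \ref{quantum} and Corollary~\ref{symmetric}]
(1) Let $k$ be any field, and let $A$ be the $6$-dimensional quotient of $k\langle x,y,z \rangle$ by all
monomials of degree $2$ except $xy$ and $xz$.
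Then there is no separated scheme $X$ of finite type for which $\Perf(A)$ is admissible in $\Perf(X)$
or $D^b(\md A)$ is admissible in $D^b(\coh(X))$.
The algebra $A \times A^{\op}$ is not geometric.

(2) Let $q_1,q_2,q_3 \in k^*$ be such that $q_2/q_1$ and $q_3/q_1$ are multiplicatively independent,
e.g., $q_i = i$ in characteristic $0$.
Then the $8$-dimensional Frobenius algebra
\[
k\langle x_1,x_2,x_3 \rangle/(x_i^2, \,\, q_jx_ix_j + q_ix_jx_i)
\]
is not geometric.
Neither is its trivial extension, a symmetric algebra of dimension $16$.
\end{Thm}

In characteristic $2$, a recent theorem of Lyle (\cite{Lyle}) allows us to lower the dimension to $4$,
which is the least possible (Proposition~\ref{char2}).
This is the only place where we use \cite{Lyle}.
We do not obtain a characterization of the geometric algebras.

The base field $k$ is arbitrary unless otherwise stated, and all functors are $k$-linear.

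\section{Admissible subcategories and Betti numbers}

Throughout, $A$ is a finite dimensional $k$-algebra, $S = A/\rad(A)$, and $X$ is a separated scheme of
finite type over $k$.
A single $A$-module is always finite dimensional, but the terms of a complex need not be.
We write $D^b(\md A)$ for the bounded derived category of finite dimensional right modules and
$D(\Md A)$ for the unbounded derived category of all right modules.
Complexes are indexed homologically.
A complex is {\em bounded} if it has only finitely many non-zero homologies,
and {\em finite} if its total homology is finite dimensional over $k$.
The compact objects of $D(\Md A)$ and of $D(\Qcoh(X))$ are the perfect complexes
(\cite{Keller}, \cite{BvdB} Theorem 3.1.1).

A full triangulated subcategory is {\em left} (resp. {\em right}) {\em admissible} when its inclusion
has a left (resp. right) adjoint, and {\em admissible} when it has both.
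We say that $A$ is {\em realizable} if there is a fully faithful exact functor of one of the
following two kinds for some $X$:

\begin{enumerate}
\item[(a)] $\Phi: \Perf(A) \to \Perf(X)$ with a left adjoint.

\item[(b)] $\Phi: D^b(\md A) \to D^b(\coh(X))$ with a right adjoint.
\end{enumerate}

\noindent
The two remaining cases in the definition of a geometric algebra are dual to these:

\begin{Lem}\label{dual}
If $A$ is geometric, then $A$ or $A^{\op}$ is realizable.
\end{Lem}

\begin{proof}
The duals with values in $A$ and $\mathcal{O}_X$ give equivalences
$\Perf(A)^{\op} \cong \Perf(A^{\op})$ and $\Perf(X)^{\op} \cong \Perf(X)$.
The $k$-linear dual and a dualizing complex of $X$ give
$D^b(\md A)^{\op} \cong D^b(\md A^{\op})$ and $D^b(\coh(X))^{\op} \cong D^b(\coh(X))$.
Passing to opposite categories exchanges left and right adjoints.
\end{proof}

The {\em Betti numbers} of finite complexes $M$ of right modules and $L$ of left modules are
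\[
\beta_i(M) = \dim \Tor_i^A(M,S), \qquad \beta_i(L) = \dim \Tor_i^A(S,L).
\]
A finite complex is perfect if and only if almost all its Betti numbers vanish.
By truncating its minimal projective resolution in a high degree, we obtain a module, called a
{\em high syzygy}.
Up to a shift, it differs from the complex by a perfect complex and has the same Betti numbers in
high degrees.
If $A$ is local, then a module of finite projective dimension is free.

\section{Tensor powers of a complex over a local ring}

In this section $(R,\fm)$ is a commutative noetherian local ring, $K$ is the Koszul complex on a finite set of
generators of $\fm$, and tensor products are derived and taken over $R$.
We recall that $\fm$ annihilates the homology of $K$.
If $Y$ is a complex whose homologies are finitely generated, then
\begin{equation}\label{Nakayama}
H_i(Y) \ne 0 \Longrightarrow H_i(Y \otimes K) \ne 0.
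\end{equation}
Indeed, for $a \in \fm$, the module $H_i(Y)/aH_i(Y)$ is contained in the $i$-th homology of the cone of
$a: Y \to Y$, and we apply Nakayama's lemma to one generator after another.

The boundedness of $N \otimes N$ does not in general imply that $N$ is perfect (\cite{Lyle}),
so we have to use all the powers.
The proof below adapts the argument of Gerko (\cite{Gerko}) which bounds the number of
strongly Tor-independent modules over an artinian ring; see also \cite{AS}.

\begin{Prop}\label{powers}
Let $N$ be a complex of $R$-modules such that $H_i(N)$ is finitely generated for all $i$ and zero for $i \ll 0$.
If $N^{\otimes m} \otimes K$ is bounded for every $m \ge 1$, then $N$ is perfect.
\end{Prop}

\begin{proof}
We replace $N$ by its minimal free resolution, and suppose that $N_n \ne 0$ for infinitely many $n$.
Let $N_{<n}$ be the subcomplex of terms of degree less than $n$, and let $W_n = (N/N_{<n})[-n]$,
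so that the lowest term of $W_n$ is $N_n$ in degree $0$.
The differential $N_{n+1} \to N_n$ defines a chain map
\[
f_n: W_{n+1} \to N_n
\]
whose image lies in $\fm N_n$ and whose cone is $W_n$.

Let $s$ be the largest integer with $H_s(K) \ne 0$.
We call a complex $G = W_{n_m} \otimes \dots \otimes W_{n_1} \otimes K$, where $m \ge 0$, {\em good} if
$H_s(G) \ne 0$ and $H_i(G) = 0$ for $i > s$.
We claim that for every good $G$ there is an $n$ such that $W_{n+1} \otimes G$ is good and
$H_s(f_n \otimes G)$ is injective.

Each $W_n$ differs from a shift of $N$ by a perfect complex.
Hence $N \otimes G$ is bounded by the assumption.
We have an exact sequence
\[
H_{i+n}(N \otimes G) \to H_i(W_n \otimes G) \to H_{i+n-1}(N_{<n} \otimes G),
\]
whose last term vanishes for $i > s$.
Thus there is an $n_0$ such that $H_i(W_n \otimes G) = 0$ for all $i > s$ and $n \ge n_0$.
For $n \ge n_0$ we obtain an exact sequence
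\[
0 \to H_s(W_{n+1} \otimes G) \to N_n \otimes H_s(G) \to H_s(W_n \otimes G).
\]
We take $n > n_0$ with $N_n \ne 0$.
Then one of $H_s(W_{n+1} \otimes G)$ and $H_s(W_n \otimes G)$ is non-zero,
and the claim holds for $n$ or for $n-1$.

We apply the claim $m$ times, starting from $G = K$.
By composition, we obtain a good complex $G$, a finite free module $E$, and a chain map
$G \to E \otimes K$ which is injective on $H_s(G) \ne 0$ and has image in $E \otimes \fm^mK$.
Let $Z_s \subset K_s$ be the module of cycles.
By the Artin-Rees lemma, we have $Z_s \cap \fm^mK_s \subset \fm Z_s$ for large $m$,
and $\fm Z_s$ consists of boundaries.
For such $m$ our map is zero on $H_s(G)$, a contradiction.
\end{proof}

\section{Local models of an admissible embedding}

Let $M$ be a right $A$-module.
A {\em local model} for $M$ consists of a commutative noetherian local $k$-algebra $R$, whose residue field is
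finite over $k$, and a complex $V$ of left $A \otimes_k R$-modules with the following properties,
where $K$ is the Koszul complex of \S3:

\begin{enumerate}
\item $V$ is perfect over $R$.

\item $V \otimes_R K$ is perfect over $A$.

\item $M \otimes_A^L V$ is not perfect over $R$.
\end{enumerate}

In the proof of \cite{Kawamata} Theorem 5.1, the flatness of a sheaf $F$ over its endomorphism algebra makes the
adjoint functors $\bullet \otimes^L F$ and $R\Hom(F,\bullet)$ produce an SOD.
We use the same functors to show that, conversely, an SOD forces $F$ to have finite flat dimension.

\begin{Prop}\label{local}
If $A$ is realizable, then every right $A$-module $M$ of infinite projective dimension has a local model.
\end{Prop}

\begin{proof}
Let $\Phi$ be as in (a) or (b), and let $F = \Phi(A)$.
The complex $F$ is perfect also in the case (b).
Indeed, if $\Phi^!$ is the right adjoint and $x \in X$ is a closed point, then
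$\Hom(F,k(x)[i]) = \Hom(A,\Phi^!(k(x))[i])$ vanishes for large $i$.

We may regard $F$ as a complex of left $A \otimes_k \mathcal{O}_X$-modules (cf. \cite{Keller}).
To see this, we represent $F$ by a homotopically injective complex $I$.
The homology of the DG algebra of endomorphisms of $I$ is $A$ in degree $0$.
Its connective truncation $E$ acts on $I$ and maps quasi-isomorphically onto $A$,
and we replace $I$ by $A \otimes^L_E I$.
Then we have adjoint functors
\[
\bullet \otimes_A^L F: D(\Md A) \to D(\Qcoh(X)), \qquad R\Hom(F,\bullet): D(\Qcoh(X)) \to D(\Md A).
\]
Both commute with direct sums, and the unit is an isomorphism at $A$.
Hence $\bullet \otimes_A^L F$ is fully faithful.
We do not need to know whether it extends $\Phi$.

We claim that $S \otimes_A^L F$ is bounded.
Its homology sheaves are coherent, because $S$ has a resolution by finitely generated projective modules.

\vskip 1pc

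Case (a).
Let $x$ be a closed point, $R = \mathcal{O}_{X,x}$, and $K$ its Koszul complex.
There is a perfect complex $G$ on $X$ supported at $x$ with stalk $K$, namely a Koszul complex on a small
neighborhood of $x$, extended by zero.
The left adjoint of $\Phi$ gives a morphism $G^{\vee} \to P$ to an object $P$ of the thick subcategory
generated by $F$ such that
\[
R\Hom(P,F) \cong R\Hom(G^{\vee},F) \cong F_x \otimes_R K.
\]
The left hand side is a perfect complex of left $A$-modules, since $R\Hom(F,F) \cong A$.
Therefore $S \otimes_A^L F_x \otimes_R K$ is bounded, and so is $S \otimes_A^L F_x$ by (\ref{Nakayama}).

We choose $n$ such that $H_i(F) = 0$ for $i \ge n$ and $H_n(S \otimes_A^L F_x) = 0$.
By coherence, we have $H_n(S \otimes_A^L F_y) = 0$ for all $y$ in a neighborhood $U$ of $x$.
Since $\rad(A)$ is nilpotent, $F_y$ has a minimal resolution $Q$ by projective left $A$-modules,
possibly of infinite dimension.
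We have $S \otimes_A Q_n = H_n(S \otimes_A^L F_y) = 0$, hence $Q_n = 0$.
Then the part of $Q$ in degrees greater than $n$ is an acyclic direct summand, and it vanishes by minimality.
Thus $S \otimes_A^L F$ is bounded on $U$.
Finitely many such $U$ cover $X$.

\vskip 1pc

Case (b).
There are only finitely many simple modules, so there is a $c$ such that $H_i(\Phi(L)) = 0$ for all
right modules $L$ and all $i < -c$.
Let $C(Y)$ be the cone of the counit $R\Hom(F,Y) \otimes_A^L F \to Y$.
This is an exact functor of $Y$, the projection to the right orthogonal of $F$,
and it vanishes on $\Phi(\Perf(A))$.
Since $R\Hom(F,\Phi(L)) \cong L$, we have $H_i(C(\Phi(L))) = 0$ for $i < -c$.

Let $\Omega^nS$ be the $n$-th syzygy of $S$.
There is a morphism $S \to \Omega^nS[n]$ with perfect cone.
Hence $C(\Phi(S)) \cong C(\Phi(\Omega^nS))[n]$ has no homology in degrees less than $n-c$.
As $n$ is arbitrary, we obtain $S \otimes_A^L F \cong \Phi(S)$, which is bounded.
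This proves the claim.

\vskip 1pc

By the claim and a composition series of $M$, the complex $M \otimes_A^L F$ belongs to $D^b(\coh(X))$.
It is not perfect; otherwise $M$ would be compact, because $\bullet \otimes_A^L F$ is fully faithful and
commutes with direct sums.
So there is a closed point $x$ at which it is not perfect.
We put $R = \mathcal{O}_{X,x}$ and $V = F_x$.
Then (1) and (3) hold.
The complex $V \otimes_R K$ is finite and $S \otimes_A^L V \otimes_R K$ is bounded, hence we have (2).
\end{proof}

\begin{Rem}
The claim also shows that a realizable algebra has finite right finitistic dimension.
Suppose that the homology of $S \otimes_A^L F$ lies in degrees $[-c,c]$, and let $d = \dim X$.
If $L$ is a right module of finite projective dimension, then the Auslander-Buchsbaum formula shows that
$L \otimes_A^L F$ is locally a complex of free modules in degrees $[-c,c+d]$.
Hence $\Ext^i_A(L,S) = \Ext^i_X(L \otimes_A^L F,S \otimes_A^L F) = 0$ for $i > 2c+2d$.
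This excludes the algebras of infinite right finitistic dimension, whose existence follows from the recent
counterexample \cite{OpenAI} to the Nakayama conjecture.
It says nothing about the algebras of \S6, which have finitistic dimension $0$ on both sides.
\end{Rem}

\section{Anti-correspondences of a realizable algebra}

An {\em anti-correspondence} of $A$ is a complex $T$ of left $A \otimes_k A$-modules which is perfect over each
of the two factors.
For a right module $M$ and $j = 1,2$, we denote by $\Psi_j(M)$ the derived tensor product of $M$ and $T$ over
the $j$-th factor.
It is a finite complex of left modules over the other factor.
We say that $T$ {\em detects} $M$ if $\Psi_1(M)$ is not perfect.
For two right modules we have
\begin{equation}\label{swap}
M' \otimes_A^L \Psi_1(M) \cong (M \otimes_k M') \otimes^L_{A \otimes_k A} T \cong M \otimes_A^L \Psi_2(M').
\end{equation}

\begin{Thm}\label{main}
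A right $A$-module which has a local model is detected by an anti-correspondence.
In particular, if $A$ is realizable, then every right module of infinite projective dimension is detected by
an anti-correspondence.
\end{Thm}

\begin{proof}
Let $(R,V)$ be a local model for $M$.
We replace $V$ by a resolution by free $A \otimes_k R$-modules, so that the tensor products below agree with
the derived ones.
We put
\[
N = M \otimes_A V, \qquad G_m = N^{\otimes m} \otimes_R K \quad (m \ge 0),
\]
where the powers are taken over $R$.
The homologies of $N$ are finitely generated over $R$ and vanish in low degrees, and $N$ is not perfect.
We have
\[
G_{m+1} = M \otimes_A (V \otimes_R G_m).
\]
Thus $G_{m+1}$ is finite whenever $V \otimes_R G_m$ is perfect over $A$.
By Proposition~\ref{powers}, the latter cannot hold for all $m$.
It does hold for $m = 0$.
Therefore there is an $m \ge 0$ such that $V \otimes_R G_m$ is perfect over $A$ and $V \otimes_R G_{m+1}$ is not.

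We define
\[
T = V \otimes_R V \otimes_R G_m,
\]
where the two factors of $A \otimes_k A$ act on the two copies of $V$.
If we forget one of the actions, then $T$ is the tensor product of $V \otimes_R G_m$ with a perfect complex of
$R$-modules, so it is perfect over $A$.
Hence $T$ is an anti-correspondence.
Finally
\[
\Psi_1(M) = N \otimes_R V \otimes_R G_m \cong V \otimes_R G_{m+1}
\]
is not perfect.
The second assertion follows from Proposition~\ref{local}.
\end{proof}

\begin{Lem}\label{Betti}
For an anti-correspondence $T$, there is a constant $c$ such that
\[
\beta_i(\Psi_j(M)) \le c \sum_{\vert l \vert \le c} \beta_{i+l}(M)
\]
for all right modules $M$, all $i$, and $j = 1,2$.
\end{Lem}

\begin{proof}
We have $S \otimes_A^L \Psi_1(M) \cong M \otimes_A^L \Psi_2(S)$ by (\ref{swap}).
The finite complex $\Psi_2(S)$ is an iterated extension of finitely many shifts of simple left modules,
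and these modules are direct summands of $S$.
This gives the inequality for $j = 1$, and the other case is symmetric.
\end{proof}

Taking a high syzygy of $\Psi_1(M)$, we obtain:

\begin{Cor}\label{growth}
Let $A$ be realizable and let $M$ be a right module of infinite projective dimension.
Then there are a left module $L$ of infinite projective dimension and a constant $c$ such that
$\beta_i(L) \le c \sum_{\vert l \vert \le c} \beta_{i+l}(M)$ for all $i$.
\end{Cor}

\begin{Rem}\label{selfopposite}
If $A \cong A^{\op}$, then the diagonal bimodule is an anti-correspondence which detects all modules of infinite
projective dimension.
So the conclusion of the theorem is a weak form of an isomorphism $A \cong A^{\op}$.
It is empty if the global dimension is finite, in accordance with \cite{Orlov1}.
\end{Rem}

\section{Examples}

\subsection{A monomial algebra}

Here the left and right modules are distinguished by the growth of their resolutions.
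Let
\[
A = k\langle x,y,z \rangle/(x^2,yx,y^2,yz,zx,zy,z^2).
\]
This is a local algebra with basis $1,x,y,z,xy,xz$.

\begin{Thm}\label{monomial}
$A$ is not realizable.
In particular $\Perf(A)$ is not admissible in any $\Perf(X)$, and $D^b(\md A)$ is not admissible in any
$D^b(\coh(X))$.
The algebra $A \times A^{\op}$ is not geometric.
\end{Thm}

\begin{proof}
The kernel and the image of the left multiplication by $x$ on $A$ are both spanned by $x,xy,xz$.
Hence the right module $M = A/xA$ has the minimal resolution
\[
\cdots \xrightarrow{x} A \xrightarrow{x} A \xrightarrow{x} A \to M \to 0,
\]
and $\beta_i(M) = 1$ for all $i \ge 0$.

We turn to left modules.
Let $U = A/(Ay+Az) \cong k[x]/(x^2)$.
We have
\[
\rad(A) = Ax \oplus Ay \oplus Az, \qquad Ax \cong k, \qquad Ay \cong Az \cong U.
\]
Thus the first syzygies of $k$ and $U$ are $k \oplus U^{\oplus 2}$ and $U^{\oplus 2}$, respectively.
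Let $L$ be a non-free left module.
For $i \ge 1$, its $i$-th syzygy is contained in the radical of a free module, so it is annihilated by $y$ and
$z$.
It is therefore a module over $k[x]/(x^2)$, i.e., a direct sum of copies of $k$ and $U$.
It follows that $\beta_{i+1}(L) \ge 2\beta_i(L)$ for $i \ge 1$, hence $\beta_i(L) \ge 2^{i-1}$.
By Corollary~\ref{growth}, $A$ is not realizable.

The categories $\Perf(A)$ and $D^b(\md A)$ are direct factors of those of $B = A \times A^{\op}$.
Hence $B$ is not realizable.
Since $B \cong B^{\op}$, it is not geometric by Lemma~\ref{dual}.
\end{proof}

\subsection{Quantum exterior algebras}

In this example there are non-free modules with bounded Betti numbers on both sides,
and we need the anti-correspondence itself.

For $r \ge 2$ and $q = (q_1,\dots,q_r) \in (k^*)^r$, let
\[
A = A_q = k\langle x_1,\dots,x_r \rangle/(x_i^2, \,\, q_jx_ix_j + q_ix_jx_i).
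\]
This is a local Frobenius algebra of dimension $2^r$, with the ordered square free monomials as a basis.
We have $A_q^{\op} \cong A_{q^{-1}}$, where $q^{-1} = (q_1^{-1},\dots,q_r^{-1})$.

For $0 \ne \lambda \in k^r$, we put $u_{\lambda} = \sum \lambda_ix_i$ and
$\sigma\lambda = (q_1\lambda_1,\dots,q_r\lambda_r)$.
The relations say that $u_{\lambda}u_{\sigma\lambda} = 0$.
If $\lambda_i \ne 0$, then the left multiplication by $u_{\lambda}$ is injective on the span of the monomials
without $x_i$, so it has rank at least $2^{r-1}$.
Therefore the right module $M_{\lambda} = A/u_{\lambda}A$ has the minimal resolution
\begin{equation}\label{point}
\cdots \xrightarrow{u_{\sigma^2\lambda}} A \xrightarrow{u_{\sigma\lambda}} A \xrightarrow{u_{\lambda}} A
\to M_{\lambda} \to 0.
\end{equation}
Its Betti numbers are equal to $1$, and its first syzygy is $M_{\sigma\lambda}$.
It depends only on the point $\lambda \in \mathbf{P}^{r-1}$.
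For $r = 2$, modules of this kind go back to \cite{Schulz}.

\begin{Thm}\label{quantum}
Assume that $r = 3$ and that $q_2/q_1$ and $q_3/q_1$ are multiplicatively independent.
Then no anti-correspondence detects $M_{(1,1,1)}$.
Hence this module has no local model, and $A_q$ is not geometric.
\end{Thm}

We will see that such an anti-correspondence would give a correspondence on $\mathbf{P}^2$ with finite fibers
which conjugates $\sigma$ to $\sigma^{-1}$.
But a correspondence of the latter kind through $(1:1:1)$ has to contract a line, as the Cremona transformation does.

We prepare a version of the rank variety, assuming that $k$ is algebraically closed and $r$ is arbitrary.
For a left module $L$, we define
\[
Z(L) = \{\mu \in \mathbf{P}^{r-1}(k) \mid \Tor_1^A(M_{\mu},L) \ne 0\}.
\]
By (\ref{point}), it is the set of points where
$L \xrightarrow{u_{\sigma\mu}} L \xrightarrow{u_{\mu}} L$ is not exact.
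The following lemma is proved by the method of \cite{BGG}.
For the theory of rank varieties at roots of unity, see \cite{BE}.

\begin{Lem}\label{rank}
(1) If $Z(L)$ is empty, then $L$ is free.

(2) If the Betti numbers of $L$ are bounded, then $Z(L)$ is a finite set.
\end{Lem}

\begin{proof}
Let $\Gamma_n$ be the dual space of the degree $n$ part of $k[t_1,\dots,t_r]$, and let
$\partial_i: \Gamma_{n+1} \to \Gamma_n$ be dual to the multiplication by $t_i$.
The maps
\[
\sum_i q_i^n\partial_i \otimes x_i: \Gamma_{n+1} \otimes_k A \to \Gamma_n \otimes_k A
\]
form a $\mathbf{Z}^r$-graded complex of free right modules.
It is a resolution of $k$.
Indeed its part of degree $a \ne 0$ has a basis indexed by the square free monomials in those $x_i$ for which
$a_i > 0$.
We fix such an $i$.
The monomials containing $x_i$ span a subcomplex, and the component of the differential from the span of the
other monomials to this subcomplex is bijective.
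So this part is the cone of an isomorphism.

We consider the complex of vector bundles $\mathcal{L}^n = \mathcal{O}(n) \otimes_k L^*$ $(n \in \mathbf{Z})$ on
$\mathbf{P}^{r-1}$, with differentials
\[
\delta^n = \sum_i q_i^nt_i \otimes x_i^*: \mathcal{L}^n \to \mathcal{L}^{n+1},
\]
where $x_i^*$ is the transpose of the action of $x_i$ on $L$.
The $n$-th cohomology of its complex of global sections is dual to $\Tor_n^A(k,L)$.
The fiber of $\delta^n$ at $\mu$ is the transpose of $u_{\sigma^n\mu}$.
Thus the fiber of the complex at $\mu$ is exact in degree $n$ if and only if $\sigma^{n-1}\mu \notin Z(L)$.

Let $\mathcal{Z}^n$, $\mathcal{B}^n$ and $\mathcal{H}^n$ be the sheaves of cycles, boundaries and cohomology.
They are obtained from $\mathcal{Z}^0$, $\mathcal{B}^0$ and $\mathcal{H}^0$ by twisting with $\mathcal{O}(n)$ and
pulling back by $\sigma^n$.
By the Serre vanishing theorem, we have $H^1(\mathcal{Z}^{n-1}) = H^1(\mathcal{B}^n) = 0$ for large $n$.
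Hence
\[
\beta_n(L) = \dim H^0(\mathbf{P}^{r-1},\mathcal{H}^0(n)) \qquad (n \gg 0).
\]

(1) If $Z(L)$ is empty, then the complex is exact on all fibers, so that $\mathcal{H}^0 = 0$.
Therefore $L$ has finite projective dimension and is free.

(2) If the $\beta_n(L)$ are bounded, then $\mathcal{H}^0$ has finite support, and so has each $\mathcal{H}^n$.
Let $\mu$ be outside the supports of $\mathcal{H}^1,\dots,\mathcal{H}^r$.
Near $\mu$, the sequence $\mathcal{L}^0 \to \dots \to \mathcal{L}^{r+1}$ is the beginning of a free resolution of
$\mathcal{C} = \operatorname{Coker}(\delta^r)$.
The cohomology of the fiber in degree $1$ is then $\Tor_r(\mathcal{C}_{\mu},k(\mu))$.
It vanishes because the local ring at $\mu$ is regular of dimension $r-1$.
Thus $\mu \notin Z(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quantum}]
Suppose that $T$ detects $M_{(1,1,1)}$.
Betti numbers do not change under field extensions, so we may assume that $k$ is algebraically closed.
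We replace $T$ by a high syzygy over $A \otimes_k A$.
This changes $T$ by a shift and a perfect complex over $A \otimes_k A$, and it changes each $\Psi_j(M)$ by a shift
and a perfect complex over $A$.
Now $T$ is a module which is free over each factor, the $\Psi_j(M_{\lambda})$ are modules, and
$\Psi_1(M_{(1,1,1)})$ is not free.

We put $\tau_i(\lambda,\mu) = \Tor_i^{A \otimes_k A}(M_{\lambda} \otimes_k M_{\mu},T)$ and
\[
C = \{(\lambda,\mu) \in \mathbf{P}^2 \times \mathbf{P}^2 \mid \tau_1(\lambda,\mu) \ne 0\}.
\]
By (\ref{point}), $\tau_1(\lambda,\mu)$ is the homology of a complex $T^{\oplus 3} \to T^{\oplus 2} \to T$ whose
maps depend linearly on the coordinates of $\lambda$ and $\mu$.
Hence $C$ is closed.
By (\ref{swap}), we have
\[
\Tor_i^A(M_{\mu},\Psi_1(M_{\lambda})) \cong \tau_i(\lambda,\mu) \cong \Tor_i^A(M_{\lambda},\Psi_2(M_{\mu})).
\]
We draw three consequences.

First, the fiber of $C$ over a point $\lambda$ of the first factor is $Z(\Psi_1(M_{\lambda}))$.
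By Lemma~\ref{rank} (1), there is a $\nu$ such that $((1:1:1),\nu) \in C$.
The assumption on $q$ is invariant under permutations of the indices, so we may assume that $\nu_3 \ne 0$.

Secondly, the fiber of $C$ over a point $\mu$ of the second factor is $Z(\Psi_2(M_{\mu}))$.
It is finite for every $\mu$, by Lemmas~\ref{Betti} and \ref{rank} (2).

Thirdly, the passage to the first syzygy in the two descriptions gives
\[
\tau_1(\lambda,\sigma\mu) \cong \tau_2(\lambda,\mu) \cong \tau_1(\sigma\lambda,\mu).
\]
Thus $C$ is invariant under $(\sigma,\sigma^{-1})$.
By the assumption on $q$, the powers of $\sigma$ are Zariski dense in the diagonal torus of $\mathrm{PGL}_3$.
Since $C$ is closed, it is invariant under $(t,t^{-1})$ for every $t$ in this torus.

It follows that $C$ contains the points
\[
\left( (a:b:s), \, (s\nu_1/a : s\nu_2/b : \nu_3) \right), \qquad a,b,s \in k^*.
\]
Letting $s$ go to $0$, we find that $((a:b:0),(0:0:1)) \in C$ for all $a,b \in k^*$.
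This is an infinite subset of one fiber of the second projection, a contradiction.

By Theorem~\ref{main}, $M_{(1,1,1)}$ has no local model and $A_q$ is not realizable.
The same holds for $A_q^{\op} \cong A_{q^{-1}}$, hence $A_q$ is not geometric.
\end{proof}

\subsection{Symmetric algebras}

The absence of local models is inherited by many larger algebras.

\begin{Cor}\label{symmetric}
Let $A = A_q$ be as in Theorem~\ref{quantum}.
Let $B$ be a finite dimensional algebra containing $A$ as a subalgebra.
Assume that $B$ is projective as a left and as a right $A$-module, and that $A$ is a direct summand of $B$ as a
bimodule.
Then $B$ is not geometric.
This applies to the trivial extension $A \ltimes \Hom_k(A,k)$, which is a symmetric algebra of dimension $16$.
\end{Cor}

\begin{proof}
Let $M = M_{(1,1,1)}$.
The $B$-module $M \otimes_A B$ has infinite projective dimension, because its restriction to $A$ has $M$ as a
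direct summand.
If $B$ were realizable, then this module would have a local model $(R,V)$ by Proposition~\ref{local}.
The complex $V \otimes_R K$ would be perfect over $B$, hence over $A$, and we have
$M \otimes_A^L V \cong (M \otimes_A B) \otimes_B^L V$.
So $(R,V)$ would be a local model for $M$, contrary to Theorem~\ref{quantum}.
The same argument applies to $A^{\op} \subset B^{\op}$.
For the last assertion, we note that $\Hom_k(A,k)$ is free of rank $1$ on both sides, since $A$ is Frobenius.
\end{proof}

\subsection{Characteristic $2$}

Lyle (\cite{Lyle}) proved that a commutative noetherian local ring $R$ of residue characteristic $2$ is
Tor-persistent.
By \cite{AINS}, this means that a bounded complex $N$ with finitely generated homologies is perfect as soon as
$N \otimes_R^L N$ is bounded.
We can use this in place of Proposition~\ref{powers}.

\begin{Prop}\label{char2}
Assume that $k$ has characteristic $2$, that $r = 2$, and that $q_2/q_1$ is not a root of unity.
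Then the $4$-dimensional algebra $A_q$ is not geometric.
\end{Prop}

\begin{proof}
Since $A_q^{\op}$ satisfies the same assumptions, it is enough to show that $M = M_{(1,1)}$ has no local model.
Suppose that $(R,V)$ is one, and let $N = M \otimes_A^L V$.
The complex $N \otimes_R K$ is finite, so $N$ is bounded by (\ref{Nakayama}).
As in the proof of Theorem~\ref{main}, $T = V \otimes^L_R V \otimes_R K$ is an anti-correspondence.
Let $L$ be a high syzygy of $\Psi_1(M)$.
Its Betti numbers are bounded by Lemma~\ref{Betti}.
Hence, over the algebraic closure $\bar k$, the set $Z(L \otimes_k \bar k)$ is finite by Lemma~\ref{rank}.

For $i \ge 1$, we have $\Tor_i^A(M,L) \ne 0$ only if $\sigma^{i-1}(1:1)$ lies in this set.
These points of $\mathbf{P}^1$ are pairwise distinct, so this happens for only finitely many $i$.
Therefore
\[
M \otimes_A^L \Psi_1(M) \cong N \otimes_R^L N \otimes_R K
\]
is bounded, and so is $N \otimes_R^L N$ by (\ref{Nakayama}).
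Then $N$ is perfect, contrary to the definition of a local model.
\end{proof}

\begin{Rem}
An algebra of dimension at most $3$ is either commutative or the algebra of upper triangular $2 \times 2$
matrices.
It is geometric in both cases, by means of $X = \Spec(A)$ or by \cite{Orlov1}.
So the dimension in Proposition~\ref{char2} cannot be lowered.

We do not know whether the proposition holds in other characteristics.
For $r = 2$ we have $A_q \cong A_q^{\op}$, so that Theorem~\ref{main} gives no obstruction by
Remark~\ref{selfopposite}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AS}
Altmann, H.; Sather-Wagstaff, S. K.
{\em On Gerko's strongly Tor-independent modules}.
arXiv:2012.03361.

\bibitem{AINS}
Avramov, L. L.; Iyengar, S. B.; Nasseh, S.; Sather-Wagstaff, S. K.
{\em Persistence of homology over commutative noetherian rings}.
arXiv:2005.10808.

\bibitem{BE}
Bergh, Petter Andreas; Erdmann, Karin.
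{\em The Avrunin-Scott theorem for quantum complete intersections}.
arXiv:0810.3308.

\bibitem{BGG}
Bernstein, I. N.; Gelfand, I. M.; Gelfand, S. I.
{\em Algebraic vector bundles on $\mathbf{P}^n$ and problems of linear algebra}.
Funktsional. Anal. i Prilozhen. 12 (1978), no. 3, 66--67.

\bibitem{BvdB}
Bondal, A.; Van den Bergh, M.
{\em Generators and representability of functors in commutative and noncommutative geometry}.
Mosc. Math. J. 3 (2003), no. 1, 1--36.

\bibitem{Gerko}
Gerko, A.
{\em On the structure of the set of semidualizing complexes}.
Illinois J. Math. 48 (2004), no. 3, 965--976.

\bibitem{KKP}
Kalck, Martin; Klapproth, Carlo; Pavic, Nebojsa.
{\em Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}.
Preprint, 2024.

\bibitem{KP}
Kalck, Martin; Pavic, Nebojsa.
{\em Categorical absorptions of cone singularities}.
With an appendix joint with Yujiro Kawamata. arXiv:2607.25406.

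\bibitem{KPS}
Kalck, Martin; Pavic, Nebojsa; Shinder, Evgeny.
{\em Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}.
Mosc. Math. J. 21 (2021), no. 3, 567--592.

\bibitem{KKS}
Karmazyn, Joseph; Kuznetsov, Alexander; Shinder, Evgeny.
{\em Derived categories of singular surfaces}.
arXiv:1809.10628.

\bibitem{Kawamata}
Kawamata, Yujiro.
{\em Semi-orthogonal decomposition of a derived category of a $3$-fold with an ordinary double point}.
arXiv preprint, 2019.

\bibitem{Keller}
Keller, Bernhard.
{\em Deriving DG categories}.
Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), no. 1, 63--102.

\bibitem{KS}
Kuznetsov, Alexander; Shinder, Evgeny.
{\em Categorical absorptions of singularities and degenerations}.
arXiv:2207.06477.

\bibitem{Lyle}
Lyle, Justin.
{\em Tor-persistence and the monotonicity of Betti numbers}.
arXiv:2612.43054.

\bibitem{OpenAI}
OpenAI.
{\em A counterexample to Tachikawa's second conjecture}.
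Preprint, github.com/openai/math, 2026.

\bibitem{Orlov1}
Orlov, Dmitri.
{\em Smooth and proper noncommutative schemes and gluing of DG categories}.
Adv. Math. 302 (2016), 59--105.

\bibitem{Orlov2}
Orlov, Dmitri.
{\em Derived noncommutative schemes, geometric realizations, and finite dimensional algebras}.
Russian Math. Surveys 73 (2018), no. 5, 865--918.

\bibitem{RS}
Raedschelders, Theo; Stevenson, Greg.
{\em Proper connective differential graded algebras and their geometric realizations}.
arXiv:1903.02849.

\bibitem{Schulz}
Schulz, Rainer.
{\em Boundedness and periodicity of modules over QF rings}.
J. Algebra 101 (1986), no. 2, 450--469.

\end{thebibliography}
\end{document}
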